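\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}\,}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\W{{\mathcal W}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\begin{document}

\title{\bf Rates in linear prediction with an energy penalty:
quantitative Kolmogorov and Krein theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wide sense stationary process is approximated at time zero from its values
up to time $t$, with a penalty for the energy spent. Let $\Delta(t)$ be the
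excess of the optimal cost over the cost achievable with complete information.
Ibragimov, Kabluchko and Lifshits showed that, for nondeterministic processes,
the equality $\Delta(t)=0$ depends on the energy form alone.

We determine how far this independence extends to the decay of $\Delta(t)$.
In discrete time, a bound $\Delta(t)\le e^{-\omega(t)}$ passes from one
nondeterministic process to all others, with $(1-o(1))\omega$ in place of
$\omega$, if $\liminf\omega(t)/\sqrt t>0$. Otherwise it implies no rate at all.
More precisely, we describe all pairs of rates such that the first one for some
process forces the second one for every process. In continuous time no rate is
universal. We characterize the pairs of processes for which the discrete time
comparison inequality survives, and find the same threshold $\sqrt t$ for the
local smoothness of the optimal filter.
\end{abstract}

\section{Introduction and problem setting}

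\subsection{Motivating example}

Let $(B(t))_{t\in\Theta}$, where $\Theta=\Z$ or $\Theta=\R$, be a centered
complex wide sense stationary process, mean square continuous if $\Theta=\R$.
Denote by $H_t$ the closed linear span of $\{B(s),s\le t\}$, and let $L$ be a
linear filter with frequency characteristic $\ell$. Ibragimov, Kabluchko and
Lifshits \cite{IKL} introduced the extended prediction error
\[
  \sigma^2(t)=\inf_{Y\in H_t}\left\{\E|Y-B(0)|^2+\E|LY|^2\right\}.
\]
The second term is the energy spent on the approximation. Write
$\sigma^2(\infty)$ for the same infimum when all values of $B$ may be used,
and put
\[
  \Delta(t):=\sigma^2(t)-\sigma^2(\infty),\qquad
  w:=1+|\ell|^2,\qquad \psi:=1/w .
\]
If $B$ is deterministic, then $\Delta\equiv0$. For all other processes, the
extension of the Kolmogorov and Krein theorems in
\cite[Theorems 5.3 and 5.4]{IKL} states that $\Delta(t)=0$ iff $t\ge0$ and
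$\psi$ coincides a.e.\ with a trigonometric polynomial of degree at most $t$
(discrete time), or with an entire function of exponential type at most $t$
(continuous time). The process does not enter this criterion.

\begin{example}{\rm
For the kinetic energy, $\ell(u)=i\alpha u$, the criterion only says that
$\Delta(t)>0$ for all $t$. It does not tell how long one should observe $B$ in
order to come close to $\sigma^2(\infty)$. In fact
$\Delta(t)=Ce^{-2t/\alpha}$ for $t\ge0$, and the process affects only the
constant $C$; see Example \ref{ex:kin}.}
\end{example}

We ask for which rates of decay this independence of the process is a general
law. In discrete time we prove that for any two nondeterministic sequences
$B_1,B_2$ and any $\eps>0$ there is $C$ such that, for all filters and all $t$,
\begin{equation}\label{main}
  \Delta_2(t)\le C\,\sup_{s\ge0}\,e^{\eps\sqrt s}\,\Delta_1(t+s).
\end{equation}
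The discrete time criterion of \cite{IKL} corresponds to the case where the
right-hand side vanishes. Inequality \eqref{main} is optimal in a strong sense:
every implication between rates of decay that holds for all filters and all
nondeterministic sequences is a consequence of it (Theorem \ref{t:pairs}). In
particular, the universal rates are separated from the others exactly at
$e^{-c\sqrt t}$ (Theorem \ref{t:threshold}).

In continuous time we give a necessary and sufficient condition for
\eqref{main} (Theorem \ref{t:comp}). For an arbitrary pair of processes no
rate, however fast, is transferred (Theorem \ref{t:norate}). What remains
valid for every nondeterministic process is local: a rate $e^{-c\sqrt t}$ or
faster makes $\psi$ a Gevrey or analytic function (Theorem \ref{t:local}).

The closest earlier work, besides \cite{IKL}, is that of Kabluchko and Lifshits
\cite{KL}. They computed $\Delta(0)$ for regular processes under a
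factorization assumption on $w$ that covers polynomial energies. If
$\E|LB(0)|^2<\infty$, our functional is the error of Wiener's smoothing with
lag $t$ for a signal in additive noise \cite{W}. Exponential convergence of the
smoothing error for an Ornstein--Uhlenbeck signal in white noise is established
in \cite{VWCS}.

The scale $e^{-c\sqrt n}$ is familiar in function theory. Sequences with this
decay form the dual of the Smirnov class (Yanagihara \cite{Y}) and the common
range of co-analytic Toeplitz operators (McCarthy \cite{McC}); see
\cite{DM,Mal,MS} for related results on multipliers, Cauchy integrals and
Hankel operators. The growth estimate for outer functions that produces
$\sqrt s$ in \eqref{main}, and the idea of converting it into a bound on
frequencies, belong to that theory.

\subsection{Analytic problem setting}

We write $B(t)=\int e^{itu}\W(du)$ and denote the spectral measure by
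$\mu(du)=f(u)\,du+\mu_s(du)$, with $\mu_s$ singular. Integrals without limits
are taken over $[-\pi,\pi)$ in discrete time and over $\R$ in continuous time.
The function $\ell$ is an arbitrary finite Borel function. If
$Y=\int\phi\,d\W$, then $\E|LY|^2=\int|\ell\phi|^2d\mu\in[0,\infty]$, and
$Y\in H_t$ iff $\phi$ belongs to the closed span $\LL(t)$ of
$\{e^{isu},s\le t\}$ in $L_2(\mu)$. As in \cite{IKL}, the identity
$|\phi-1|^2+|\ell\phi|^2=w|\phi-\psi|^2+1-\psi$ gives
\begin{equation}\label{Delta}
  \Delta(t)=\inf_{\phi\in\LL(t)}\int|\phi-\psi|^2\,w\,d\mu .
\end{equation}

\subsection{Hardy classes: brief reminder}

The space $L_2$ and its norm $\|\cdot\|$ refer to Lebesgue measure. We expand
$h\in L_2$ as $\sum_s\widehat h(s)e^{isu}$ or $\int_\R\widehat h(s)e^{isu}ds$,
and let $P_t$ be the orthogonal projection that keeps the frequencies $s<-t$.
The Hardy class $\HH_2$ is $\ker P_0$, so that $\ker P_t=e^{-itu}\HH_2$.
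Functions from $\HH_2$ and $\HH_\infty$ are identified with their analytic
extensions to the points $\zeta=x+iy$, $y>0$. In discrete time all functions
are $2\pi$-periodic, and the substitution $z=e^{i\zeta}$ gives the usual
classes in the unit disc.

Call $v\ge0$ {\it log-integrable} if $\int_\R|\ln v(u)|(1+u^2)^{-1}du<\infty$.
For such $v$ there is an outer function $O$ with $|O|^2=v$ a.e. It is unique up
to a unimodular constant, and
\begin{equation}\label{outer}
  \ln|O(x+iy)|^2=\frac1\pi\int_\R\frac{y\,\ln v(u)}{(u-x)^2+y^2}\,du .
\end{equation}
Products and quotients of outer functions are outer. We use three classical
facts, see \cite{Nik} for the first two and \cite{DMcK,Roz} for the third.

\begin{itemize}
\item[(H1)] If $O$ is outer, $h\in\HH_2\cup\HH_\infty$, and $Oh\in L_p$ with
$p=2$ or $p=\infty$, then $Oh\in\HH_p$.
\item[(H2)] A nonzero function from $\HH_2\cup\HH_\infty$ has log-integrable
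modulus.
\item[(H3)] If $f$ is not log-integrable, then $\LL(t)=L_2(\mu)$ for all $t$,
and $B$ is called {\it deterministic}. Otherwise $B$ is {\it nondeterministic},
and
\[
  \LL(t)=\{\phi\in L_2(\mu):\ \overline\phi\,g\in\ker P_t\},
\]
where $g\in\HH_2$ is the outer function with $|g|^2=f$. There is no restriction
on $\phi$ on a Lebesgue null set carrying $\mu_s$.
\end{itemize}

When two processes $B_1,B_2$ are considered, they have the same time set and
the same function $\ell$; their characteristics are denoted by
$f_j,g_j,\Delta_j$, etc.

\section{Solution of the prediction problem}

We first need a formula for $\Delta(t)$ without restrictions on the filter. The
method is Wiener's. For $t=0$, under the assumptions mentioned above, formula
\eqref{formula} is in \cite{KL}.

\begin{thm}\label{t:formula}
Let $B$ be nondeterministic and let $t\in\Theta$.

(a) If $w$ is not log-integrable, then $\Delta(t)=\int\psi f\,du>0$.

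(b) If $w$ is log-integrable, let $G$ be the outer function with $|G|^2=fw$.
Then $F:=\psi G\in L_2$ and
\begin{equation}\label{formula}
  \Delta(t)=\|P_tF\|^2 .
\end{equation}
\end{thm}

\begin{proof}
By (H3), in \eqref{Delta} we may take $\phi=\psi$ on a null set carrying
$\mu_s$, and so we may disregard $\mu_s$. Since
$\int\psi^2wf\,du=\int\psi f\,du<\infty$, a function $\phi\in\LL(t)$ gives a
finite integral in \eqref{Delta} iff $\int|\phi|^2wf\,du<\infty$. Call such
$\phi$ admissible.

Suppose that some admissible $\phi$ does not vanish a.e. Then
$h=e^{itu}\overline\phi g$ is a nonzero element of $\HH_2$, and
\[
  0\le\ln w\le|h|^2w+\big|\ln|h|^2\big| .
\]
By (H2), $w$ is log-integrable. Hence in case (a) only $\phi=0$ is admissible,
and the assertion follows.

In case (b), the function $\lambda=G/g$ is outer, and $1/\lambda\in\HH_\infty$
because $w\ge1$. If $\phi$ is admissible, then
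$\overline\phi G=\lambda\,\overline\phi g\in\ker P_t$ by (H1). Conversely, if
$\overline\phi G\in\ker P_t$, multiplication by $1/\lambda$ shows that $\phi$
is admissible. As $\psi$ is real, the integral in \eqref{Delta} equals
$\|\overline\phi G-F\|^2$. Thus $\Delta(t)$ is the squared distance from $F$ to
$\ker P_t$.
\end{proof}

\begin{rem}{\rm
For nondeterministic $B$ we have $\Delta(t)\to0$ iff $w$ is log-integrable.
This condition has to be added to the assertion
$\sigma^2(t)\to\sigma^2(\infty)$ made in passing in \cite[Section 5.1]{IKL}; it
fails, for instance, if $\ell(u)=e^{1/|u|}$ for $u\ne0$. The theorems of
\cite{IKL} quoted above are not affected. Indeed, by Theorem \ref{t:formula},
(H1) and (H2), we have $\Delta(t)=0$ iff $e^{itu}\psi\in\HH_\infty$. For a real
$\psi$ this means that its spectrum lies in $[-t,t]$.}
\end{rem}

\begin{example}\label{ex:kin}{\rm
Let time be continuous, fix $\zeta=x+iy$ with $y>0$, and take
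$\ell(u)=(u-x)/y$. For $x=0$ and $y=1/\alpha$ this is the kinetic energy. We
have $G(u)=g(u)(u-\overline\zeta)/y$, hence
\[
  F(u)=y\,\frac{g(u)-g(\zeta)}{u-\zeta}
       +iy\,g(\zeta)\int_0^\infty e^{is\zeta}e^{-isu}\,ds .
\]
The first term belongs to $\HH_2$. Therefore
\begin{equation}\label{kin}
  \Delta(t)=\pi y\,|g(\zeta)|^2e^{-2ty},\qquad t\ge0 .
\end{equation}}
\end{example}

\section{Comparison of two processes}

Let $B_1$ and $B_2$ be nondeterministic. Put $Q=g_2/g_1$ and
\[
  M(y):=\sup_{x\in\R}|Q(x+iy)|\in(0,\infty],\qquad y>0 .
\]
This function does not depend on the filter.

\begin{prop}\label{p:key}
Let $w$ be log-integrable, and let $y_0,y_1,\dots$ be positive numbers with
$M(y_k)<\infty$. Then for all $t\in\Theta$
\begin{equation}\label{key}
  \sqrt{\Delta_2(t)}\le\sum_{k=0}^\infty
  e^{(k+1)y_k}M(y_k)\sqrt{\Delta_1(t+k)} .
\end{equation}
\end{prop}

\begin{proof}
We may normalize the outer functions so that $F_2=QF_1$. Since $Q$ may be
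unbounded, we truncate it. Let $U_n$ be the outer function with
$|U_n|=\min\{1,n/|Q|\}$ on $\R$ and $U_n(i)>0$. By \eqref{outer} and dominated
convergence, $U_n(i)\to1$. Hence
\[
  \frac1\pi\int_\R\frac{|1-U_n(u)|^2}{1+u^2}\,du\le2\,(1-U_n(i))\to0 ,
\]
and $U_n\to1$ a.e.\ along a subsequence. Put $Q_n=U_nQ$. Then
$Q_n\in\HH_\infty$, $|Q_n(x+iy)|\le M(y)$, and along the subsequence
$Q_nF_1=U_nF_2\to F_2$ in $L_2$. So it suffices to bound $\|P_t(Q_nF_1)\|$ by
the right-hand side of \eqref{key}.

Consider the orthogonal decomposition
\[
  F_1=(F_1-P_tF_1)+\sum_{k\ge0}\phi_k,\qquad
  \phi_k:=(P_{t+k}-P_{t+k+1})F_1 .
\]
By \eqref{formula}, $\|\phi_k\|^2\le\Delta_1(t+k)$. The first term lies in
$\ker P_t$ and stays there after multiplication by $Q_n$.

Next, $h_k:=e^{i(t+k+1)u}\phi_k\in\HH_2$, and $\|P_t(Q_n\phi_k)\|$ is the norm
of the part of $Q_nh_k\in\HH_2$ with frequencies in $[0,k+1)$. Passing from the
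real line to the line $\Im\zeta=y$ multiplies the component of frequency $s$ by
$e^{-sy}$. Consequently,
\[
  \|P_t(Q_n\phi_k)\|\le e^{(k+1)y}\,\|(Q_nh_k)(\cdot+iy)\|
  \le e^{(k+1)y}M(y)\,\|\phi_k\| .
\]
Take $y=y_k$ and sum over $k$. This is legitimate because multiplication by
$Q_n$ is bounded in $L_2$.
\end{proof}

We say that $B_1$ {\it controls} $B_2$ if
\begin{equation}\label{control}
  \sup_{y>0}\,e^{-\delta/y}M(y)<\infty\qquad\mbox{for every }\delta>0 .
\end{equation}

\begin{thm}\label{t:comp}
Let $B_1$ and $B_2$ be nondeterministic.

(a) In discrete time, $B_1$ always controls $B_2$. In continuous time it does
so if $\ln^+(f_2/f_1)\in L_1(\R)+L_\infty(\R)$, in particular if $f_2/f_1$ is
bounded outside a bounded set.

(b) The process $B_1$ controls $B_2$ iff for every $\eps>0$ there is $C$ such
that \eqref{main} holds for all filters and all $t\in\Theta$.
\end{thm}

\begin{proof}
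(a) Let $v=\ln^+(f_2/f_1)$. In both cases $\int(v-N)^+du\to0$ as $N\to\infty$.
The Poisson kernel in \eqref{outer} is at most $1/(\pi y)$, and its
$2\pi$-periodization is at most $(2\pi)^{-1}\coth(y/2)$. Both bounds are smaller
than $1+1/y$. Hence
\[
  2\ln M(y)\le N+\Big(1+\frac1y\Big)\int(v-N)^+du
\]
for every $N>0$, which gives \eqref{control}.

(b) Assume \eqref{control}, and let $S$ be the supremum in \eqref{main}. If $w$
is not log-integrable, then $S=\infty$ by Theorem \ref{t:formula}(a). Otherwise
apply \eqref{key} with $\delta=\eps^2/64$ and $y_k=\sqrt{\delta/(k+1)}$. We get
\[
  \sqrt{\Delta_2(t)}\le C_\delta\sqrt S\,\sum_{k\ge0}
  \exp\Big\{\frac\eps4\sqrt{k+1}-\frac\eps2\sqrt k\Big\},
\]
where $C_\delta$ is the supremum in \eqref{control}. The series converges, and
\eqref{main} follows.

By (a), the converse needs a proof only in continuous time. Apply \eqref{main}
at $t=0$ to the filter of Example \ref{ex:kin}. By \eqref{kin},
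\[
  |Q(x+iy)|^2\le C\sup_{s\ge0}e^{\eps\sqrt s-2sy}=C\,e^{\eps^2/(8y)}
\]
for all $x$ and all $y>0$. Since $\eps$ is arbitrary, this is \eqref{control}.
\end{proof}

\section{A quantitative extension of the Kolmogorov and Krein theorems}

Throughout this section $t\ge0$, and $\omega$ is a non-decreasing function
tending to infinity. No further regularity of $\omega$ is assumed. For a
bounded function $D\ge0$ put
\[
  \tau_\omega(D):=\liminf_{t\to\infty}\frac{-\ln D(t)}{\omega(t)}
  =\sup\{c\ge0:\ D=O(e^{-c\,\omega})\}\in[0,\infty].
\]

\subsection{Discrete time}

Let
\[
  R(t):=\|P_t\psi\|^2=2\pi\sum_{n>t}|\widehat\psi(n)|^2 .
\]
This is half the squared $L_2$-distance from $\psi$ to the trigonometric
polynomials of degree at most $t$. Thus the criterion of \cite{IKL} reads:
$\Delta(t)=0$ iff $R(t)=0$.

If $w$ is log-integrable, then $\psi$ is itself the spectral density of a
nondeterministic sequence. For that sequence $G=1$, so its excess error is
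$R(t)$. By Theorem \ref{t:comp}, inequality \eqref{main} therefore holds
between $\Delta$ and $R$ in both directions.

\begin{thm}\label{t:threshold}
(a) Let $\liminf_{t\to\infty}\omega(t)/\sqrt t>0$. Then for every
nondeterministic sequence and every filter with log-integrable $w$,
\[
  \tau_\omega(\Delta)=\tau_\omega(R).
\]
In particular, $\tau_\omega(\Delta)$ does not depend on the sequence.

(b) Let $\liminf_{t\to\infty}\omega(t)/\sqrt t=0$, and let $\rho(t)>0$ tend to
zero arbitrarily slowly. Then there are a nondeterministic sequence and a
filter with continuous $\ell$ such that
\[
  \Delta(t)\le e^{-\omega(t)}\ \mbox{ for all }t\ge0,\qquad
  \lim_{t\to\infty}R(t)/\rho(t)=\infty .
\]
\end{thm}

The counterexamples rest on two lemmas, proved in Section \ref{s:lemmas}. In
them functions are written in the disc variable $z$, with $z=e^{iu}$ on the
circle, and $\dist$ is the distance in $L_\infty$. The first lemma shows that a
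fixed small logarithmic integral of the density is enough to hide a polynomial
of degree $N$ to within $e^{-\kappa\sqrt N}$.

\begin{lem}\label{l:block}
For every $\eta\in(0,1/2]$ there are $\kappa>0$ and $N_0\ge1$ with the following
property. For each integer $N\ge N_0$ there exist an outer function $\Gamma$
with $|\Gamma|\le1$ and $\ln|\Gamma(0)|\ge-4\eta$, and polynomials $p,q$ of
degree at most $N$, bounded by $2$ on the circle, such that
\begin{eqnarray}
  \sum_{n\ge1}|\widehat p(n)|^2\ge\eta/2,&\quad&
  \dist(\overline p\,\Gamma,\HH_\infty)\le e^{-\kappa\sqrt N},\label{pblock}\\
  |q(1)|\ge1/2,&\quad&\|q\,\Gamma\|_\infty\le e^{-\kappa\sqrt N}.\label{qblock}
\end{eqnarray}
\end{lem}

The second lemma assembles such pieces into one sequence and one filter.

\begin{lem}\label{l:glue}
Let $\rho_1$ be positive and non-increasing. For $k\ge1$ let $V_k$ be a
polynomial of degree at most $d_k$, where $d_k\ge1$, and let $\gamma_k$ be an
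outer function with $|\gamma_k|\le1$. Assume that no power $z^n$, $n\ge1$,
occurs in two of the $V_k$, that $\sum_k\ln|\gamma_k(0)|>-\infty$, and that
\[
  \|V_k\|_\infty\le2^{-k-2},\qquad
  \dist(\overline{V_k}\,\gamma_k,\HH_\infty)\le2^{-k-3}\sqrt{\rho_1(d_k-1)} .
\]
Then there are a nondeterministic sequence and a filter with continuous $\ell$
such that, for all $t\ge0$ and $k\ge1$,
\[
  \Delta(t)\le\rho_1(t),\qquad
  R(t)\ge\frac\pi2\sum_{n>t}|\widehat{V_k}(n)|^2 .
\]
\end{lem}

\begin{proof}[ of Theorem \ref{t:threshold}]
(a) Let $0<c'<c$. By monotonicity and the assumption on $\omega$, there are
$\eps>0$ and $C$ such that
\begin{equation}\label{split}
  c\,\omega(t+s)\ge c'\omega(t)+(c-c')\,\omega(s)
  \ge c'\omega(t)+\eps\sqrt s-C,\qquad t,s\ge0 .
\end{equation}
So, by \eqref{main}, if one of the functions $\Delta$, $R$ is
$O(e^{-c\,\omega})$, then the other is $O(e^{-c'\omega})$.

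(b) Let $\kappa_k$ be the constant of Lemma \ref{l:block} for $\eta=2^{-k}$, and
put $e_k=\frac\pi2\,4^{-k-3}\,2^{-k-1}$. We choose positive integers
$n_1,N_1,n_2,N_2,\dots$ in this order.

Take $n_k$ so large that $\rho(t)\le e_{k+1}/(k+1)$ for all $t\ge n_k$, and
that $n_k>n_{k-1}N_{k-1}$ if $k>1$. Since $\omega$ is monotone, we also have
$\liminf_{N\to\infty}\omega(n_kN)/\sqrt N=0$. Hence we may take
$N_k\ge N_0(2^{-k})$ with
\[
  \omega(n_kN_k)\le2\kappa_k\sqrt{N_k}.
\]
Let $\Gamma_k$ and $p_k$ be given by Lemma \ref{l:block} for $\eta=2^{-k}$ and
$N=N_k$. Set
\[
  V_k(z)=2^{-k-3}p_k(z^{n_k}),\qquad\gamma_k(z)=\Gamma_k(z^{n_k}),\qquad
  d_k=n_kN_k .
\]
The non-constant terms of $V_k$ have degrees in $[n_k,d_k]$, and these
intervals are disjoint. By \eqref{pblock},
\[
  \dist(\overline{V_k}\gamma_k,\HH_\infty)
  \le2^{-k-3}e^{-\kappa_k\sqrt{N_k}}\le2^{-k-3}e^{-\omega(d_k-1)/2}.
\]
Thus Lemma \ref{l:glue} applies with $\rho_1=e^{-\omega}$. It gives
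$\Delta\le e^{-\omega}$, and $R(t)\ge e_k$ for $t<n_k$. For
$n_{k-1}\le t<n_k$ we conclude that $R(t)\ge k\rho(t)$.
\end{proof}

Theorem \ref{t:threshold} works on the logarithmic scale. The next theorem
settles the question up to constant factors, for all rates at once.

\begin{thm}\label{t:pairs}
Let $\rho_1,\rho_2$ be positive sequences tending to zero, with $\rho_1$
non-increasing. The following assertions are equivalent.

(i) There are $\eps>0$ and $C$ such that
\[
  \rho_1(t+s)\le C\,e^{-\eps\sqrt s}\rho_2(t)\qquad\mbox{for all }t,s\ge0 .
\]

(ii) For every filter and every two nondeterministic sequences,
$\Delta_1=O(\rho_1)$ implies $\Delta_2=O(\rho_2)$.

(iii) For every filter and every nondeterministic sequence,
$\Delta=O(\rho_1)$ implies $R=O(\rho_2)$.
\end{thm}

\begin{proof}
Inequality \eqref{main} shows that (i) implies (ii). If $\Delta=O(\rho_1)$,
then $w$ is log-integrable by Theorem \ref{t:formula}, and (ii) with
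$f_2=\psi$ gives (iii).

Now suppose that (i) fails. If $\rho_1(s)e^{\eps\sqrt s}$ is unbounded for every
$\eps>0$, then Theorem \ref{t:threshold}(b) with $\omega=-\ln\rho_1$ and
$\rho=\rho_2$ disproves (iii). So assume that
\begin{equation}\label{fast}
  \sqrt{\rho_1(s)}\le C_0\,e^{-\eps_0\sqrt s},\qquad s\ge0,
\end{equation}
with some $C_0\ge1$ and $\eps_0>0$.

We use Lemma \ref{l:block} with $\eta=2^{-k}$. Taking $q=\Gamma=1$ for $N<N_0$,
we may use it for all $N\ge0$, provided that the last bound in \eqref{qblock}
is replaced by $C_ke^{-\kappa_k\sqrt N}$ with a suitable $C_k\ge1$. Define
\[
  \eps_k=\min\{\eps_0,\kappa_k\},\qquad
  c_k=\frac{2^{-k-3}}{C_0C_k},\qquad
  c_k'=\frac{\pi c_k^2}8\,\inf_{s\ge0}\frac{e^{\eps_k\sqrt s}}{s+1}>0 .
\]
Since (i) fails, the ratio $\rho_1(t+s)e^{\eps_k\sqrt s}/\rho_2(t)$ is
unbounded. By \eqref{fast} it is bounded when $t$ stays in a bounded set. Hence,
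starting with $d_0=0$, we can successively choose $t_k\ge d_{k-1}$ and
$s_k\ge0$ such that
\begin{equation}\label{choice}
  c_k'\,\rho_1(t_k+s_k)\,e^{\eps_k\sqrt{s_k}}\ge k\,\rho_2(t_k),
\end{equation}
and put $d_k=t_k+s_k+1$. Let $\gamma_k$ and $q_k$ be the functions $\Gamma$ and
$q$ for $\eta=2^{-k}$ and $N=s_k$. Set
\[
  V_k(z)=c_k\sqrt{\rho_1(t_k+s_k)}\;e^{\eps_k\sqrt{s_k}}\,z^{t_k+1}q_k(z).
\]
The degrees occurring in $V_k$ lie in the disjoint intervals $(t_k,d_k]$. By
\eqref{fast} we have $\|V_k\|_\infty\le2c_kC_0\le2^{-k-2}$. Moreover,
\[
  \|\overline{V_k}\gamma_k\|_\infty\le c_kC_k\sqrt{\rho_1(d_k-1)}
  \le2^{-k-3}\sqrt{\rho_1(d_k-1)} .
\]
Lemma \ref{l:glue} provides a sequence and a filter with $\Delta\le\rho_1$.
Since $|q_k(1)|\ge1/2$, the Cauchy--Schwarz inequality gives
$\sum_n|\widehat{q_k}(n)|^2\ge1/(4(s_k+1))$. Therefore, by \eqref{choice},
\[
  R(t_k)\ge\frac{\pi c_k^2}8\,\rho_1(t_k+s_k)\,
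  \frac{e^{2\eps_k\sqrt{s_k}}}{s_k+1}\ge k\,\rho_2(t_k),
\]
and (iii) fails.
\end{proof}

\begin{example}{\rm
For $\rho_1=\rho_2=\rho$, condition (i) holds iff there is $s_0$ with
$\rho(t+s_0)\le\rho(t)/2$ for all $t$. Thus the bound $\Delta=O(\rho)$ is
independent of the process, with no loss at all, precisely for the rates that
decrease at least geometrically in this sense.}
\end{example}

\begin{example}{\rm
Let $1/2<\nu<1$, $\rho_1(t)=\exp\{-t^\nu\}$ and
$\rho_2(t)=\exp\{-t^\nu+r(t)\}\to0$. As $t\to\infty$,
\[
  \sup_{s\ge0}\left\{\eps\sqrt s-(t+s)^\nu+t^\nu\right\}
  \sim\frac{\eps^2}{4\nu}\,t^{1-\nu}.
\]
Hence (i) holds iff $\liminf r(t)/t^{1-\nu}>0$. The optimal loss in the exponent
is therefore $o(t^{1-\nu})$.}
\end{example}

\subsection{Continuous time}

We will use the Fej\'er kernel
\[
  \chi(u)=\Big(\frac{\sin(u/2)}{u/2}\Big)^2=\int_{-1}^1(1-|s|)e^{isu}ds .
\]
It is log-integrable and satisfies $\int\chi=2\pi$, $\int\chi^2=4\pi/3$ and
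$\sum_{n\in\Z}\chi(u-2\pi n)=1$.

For processes that control each other, for instance those whose densities are
comparable at high frequencies, the rates $e^{-c\sqrt t}$ and faster are again
transferred. Within the class of such pairs this threshold is sharp.

\begin{thm}\label{t:cont}
(a) Let $\liminf_{t\to\infty}\omega(t)/\sqrt t>0$. If nondeterministic processes
$B_1$ and $B_2$ control each other, then
$\tau_\omega(\Delta_1)=\tau_\omega(\Delta_2)$ for every filter.

(b) Let $\liminf_{t\to\infty}\omega(t)/\sqrt t=0$, and let $\rho>0$ decrease to
zero. Then there are nondeterministic processes $B_1,B_2$ that control each
other, and a filter with continuous periodic $\ell$, such that
$\Delta_1\le e^{-\omega}$ and $\Delta_2(t)/\rho(t)\to\infty$.
\end{thm}

\begin{proof}
Assertion (a) follows from Theorem \ref{t:comp} and \eqref{split}.

For (b) we transfer the discrete example. The function
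$K(u)=\int_0^1e^{isu}ds=(e^{iu}-1)/(iu)$ is outer, and $|K|^2=\chi$. Take a
nondeterministic sequence with density $f$ and a filter with log-integrable
$w$, and let $F$ be the function from Theorem \ref{t:formula}. For the
continuous time process with density $f\chi$ and the periodic extension of
$\ell$, the corresponding function is $FK$. Since
$\widehat{FK}(s)=\widehat F(\lfloor s\rfloor)$, formula \eqref{formula} shows
that the two excess errors coincide at integer $t$.

Apply Theorem \ref{t:threshold}(b) to the sequences $\omega(n+1)$ and
$\rho((n-1)^+)$. With the resulting $f$ and $\ell$, take $f_1=f\chi$ and
$f_2=\psi\chi$. Then
\[
  \Delta_1(t)\le\Delta_1(\lfloor t\rfloor)\le e^{-\omega(t)},\qquad
  \Delta_2(t)\ge\Delta_2(\lceil t\rceil)=R(\lceil t\rceil),
\]
and $R(\lceil t\rceil)/\rho(t)\to\infty$. The ratio $f_2/f_1$ is periodic, so
the processes control each other by the discrete part of
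Theorem \ref{t:comp}(a).
\end{proof}

Without a link between the two processes the situation is entirely different
from discrete time. The equality $\Delta(t)=0$ passes from one nondeterministic
process to another, but no positive bound does.

\begin{thm}\label{t:norate}
Let $B_1$ be any continuous time process, and let $\rho_1,\rho_2>0$ decrease to
zero. Then there are a filter with bounded continuous $\ell$ and a
nondeterministic process $B_2$ such that $\Delta_1(t)\le\rho_1(t)$ for all
$t\ge0$, while $\Delta_2(t)/\rho_2(t)\to\infty$.
\end{thm}

\begin{proof}
The measure $\mu_1$ is finite, so we can choose distinct points
$x_k\in2\pi\Z$ such that the functions $\chi_k(u)=\chi(u-x_k)$ satisfy
\[
  \|\chi_k\|_{L_2(\mu_1)}\le2^{-k}\sqrt{\rho_1(2k+1)},\qquad k\ge1 .
\]
Put
\[
  \psi(u)=\frac12+\frac14\sum_{k\ge1}\chi_k(u)\cos2ku,\qquad
  \ell=\sqrt{1/\psi-1}.
\]
The function $\psi$ is continuous and takes values in $[1/4,3/4]$, so that
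$1\le w\le4$. The $k$-th term of the series belongs to $\LL(2k+1)$. Hence, by
\eqref{Delta},
\[
  \sqrt{\Delta_1(t)}\le\frac12\sum_{k:\,2k+1>t}2^{-k}\sqrt{\rho_1(2k+1)}
  \le\sqrt{\rho_1(t)} .
\]

Let $B_2$ have the density $f_2=\sum_kc_k\chi_k$, with $c_k>0$ and
$\sum c_k<\infty$. This process is nondeterministic because $f_2\ge c_1\chi_1$.
Let $\phi$ be a finite linear combination of exponentials $e^{isu}$ with
$s\le t$, and let $2k-1\ge t$. The Fourier transforms of $\chi_k$ and
$\chi_j\chi_k$ vanish for $|s|\ge1$ and $|s|\ge2$, respectively. Therefore
\[
  \int(\psi-\phi)\,\chi_k\,e^{-2iku}\,du=\frac18\int\chi^2\,du=\frac\pi6 .
\]
By the Cauchy--Schwarz inequality, $\int|\psi-\phi|^2\chi_k\,du\ge\pi/72$. Such
$\phi$ are dense in $\LL(t)$ and $w\ge1$, whence
\[
  \Delta_2(t)\ge\frac\pi{72}\sum_{k\ge(t+1)/2}c_k .
\]
It remains to define $c_k$ by
$\sum_{k\ge n}c_k=2^{-n}+\sqrt{\rho_2((2n-3)^+)}$, $n\ge1$.
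\end{proof}

The obstruction in this proof comes from the frequencies $x_k$ escaping to
infinity. Local properties of $\psi$ can still be read off from any single
nondeterministic process.

Recall that a smooth function belongs to the Gevrey class of order $1/\nu$ if on
each compact set its $n$-th derivative is bounded by $C^{n+1}(n!)^{1/\nu}$. For
$0<\nu<1$ this class is an algebra containing the real analytic functions and
cut-off functions. A compactly supported function belongs to it iff its Fourier
transform is $O(\exp\{-c|s|^\nu\})$ for some $c>0$; see
\cite[Chapter 1]{Rod}.

\begin{thm}\label{t:local}
Let $B$ be any nondeterministic continuous time process and $L$ any filter.

(a) If $\Delta(t)=O(\exp\{-ct^\nu\})$ with $c>0$ and $1/2\le\nu<1$, then $\psi$
coincides a.e.\ with a function of the Gevrey class of order $1/\nu$.

(b) If $\Delta(t)=O(e^{-2at})$ with $a>0$, then $\psi$ coincides a.e.\ with a
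function analytic in the strip $|\Im\zeta|<a$.
\end{thm}

\begin{proof}
In both cases $w$ is log-integrable. Fix a bounded open interval $I$. Let $B_2$
have the density $f_2$ equal to $\psi$ on $I$ and to $f$ outside $I$. Then
$\ln(f_2/f)\in L_1(\R)$, so $B$ controls $B_2$. By \eqref{main},
$\Delta_2(t)=O(\exp\{-ct^\nu/2\})$ in case (a), and $\Delta_2(t)=O(e^{-2at})$ in
case (b). Since $|G_2|=1$ on $I$, the outer function $G_2$ continues
analytically across $I$ and has no zeros there.

(a) Let $\theta$ be a real Gevrey function of order $1/\nu$ with compact support
in $I$. Then $A=\theta/G_2$ is in the same class, and $\theta\psi=AF_2$. In the
integral
\[
  \widehat{\theta\psi}(-t)=\int_\R\widehat A(-t-s)\,\widehat{F_2}(s)\,ds
\]
consider separately the ranges $s<-t/2$ and $s\ge-t/2$. The Cauchy--Schwarz
inequality gives
\[
  2\pi\,|\widehat{\theta\psi}(-t)|\le\|A\|\sqrt{\Delta_2(t/2)}
  +\|F_2\|\,\|P_{t/2}A\|=O(\exp\{-c't^\nu\})
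\]
with some $c'>0$. As $\theta\psi$ is real, the same bound holds for
$\widehat{\theta\psi}(t)$. Thus $\theta\psi$ is a.e.\ equal to a Gevrey function
of order $1/\nu$. The assertion follows because $I$ and $\theta$ are arbitrary.

(b) By \eqref{formula}, the function
$F_2(\zeta)=\int_\R\widehat{F_2}(s)e^{is\zeta}ds$ is analytic for
$0<\Im\zeta<a$, and $F_2(\cdot+iy)\to F_2$ in $L_2$ as $y\downarrow0$. Hence
$F_2/G_2$ is analytic in this strip. As $y\downarrow0$, it converges to the real
function $\psi$ in $L_2$ on compact subintervals of $I$. By the reflection
principle it extends analytically to $I\cup\{0<|\Im\zeta|<a\}$. The extensions
obtained for larger and larger intervals agree with $\psi$ a.e.\ on the smallest
one, and so with each other.
\end{proof}

\begin{rem}{\rm
Both assertions are sharp. Example \ref{ex:kin} shows that the strip in (b)
cannot be widened. The range $\nu\ge1/2$ in (a) cannot be enlarged: the proof of
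Theorem \ref{t:cont}(b) with $\rho(t)=1/\ln(t+2)$ gives, whenever
$\liminf\omega(t)/\sqrt t=0$, an example with $\Delta\le e^{-\omega}$ and a
periodic $\psi$ for which $R(t)\ln t\to\infty$. Such a $\psi$ is not H\"older
continuous of any order.}
\end{rem}

\section{Proofs of the lemmas}\label{s:lemmas}

\begin{proof}[ of Lemma \ref{l:block}]
For large $N$ put $m=\lfloor\sqrt{\eta N/12}\rfloor\ge1$, $\delta=\eta/m$ and
$r=1-\delta$. Define
\[
  b(z)=\frac{r-z}{1-rz},\qquad\Gamma=\Big(\frac{1+b}2\Big)^{4m},\qquad
  p_*=b^m,\qquad q_*=\Big(\frac{1-b}2\Big)^m .
\]
On the circle $|b|=1$, so $\Gamma$, $p_*$ and $q_*$ are bounded by $1$. The
function $1+b=(1+r)(1-z)/(1-rz)$ is outer, hence so is $\Gamma$, and
\[
  \ln\Gamma(0)=4m\ln(1-\delta/2)\ge-4m\delta=-4\eta .
\]

We first establish the required properties for $p_*$ and $q_*$. On the circle,
\[
  \overline{p_*}\,\Gamma=2^{-4m}\sum_{j=0}^{4m}\binom{4m}{j}b^{\,j-m}.
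\]
The terms with $j\ge m$ belong to $\HH_\infty$. Therefore
\[
  \dist(\overline{p_*}\Gamma,\HH_\infty)
  \le2^{-4m}\sum_{j=0}^{4m}\binom{4m}{j}3^{m-j}
  =\Big(\frac{16}{27}\Big)^m\le e^{-m/2}.
\]
Since $|p_*|=1$ on the circle and $p_*(0)=r^m$,
\[
  \sum_{n\ge1}|\widehat{p_*}(n)|^2=1-r^{2m}\ge1-e^{-2\eta}\ge\eta .
\]
Further, $b(1)=-1$ gives $q_*(1)=1$, and
\[
  |q_*\Gamma|\le\Big|\frac{1-b^2}4\Big|^m\le2^{-m}\le e^{-m/2}.
\]

Now let $p$ and $q$ be the Taylor polynomials of degree $N$ of $p_*$ and $q_*$.
Put $r_1=1+\delta/2<1/r$. The identity
$|b|^2-1=(1-r^2)(|z|^2-1)/|1-rz|^2$ shows that
\[
  \max_{|z|=r_1}|b(z)|=\frac{r_1-r}{1-rr_1}\le3 .
\]
So $p_*$ and $q_*$ are bounded by $3^m$ on $|z|=r_1$. We have
$\ln r_1\ge\delta/3$ and $N\delta/3\ge4m$. By the Cauchy estimates, on the unit
circle
\[
  \max\{|p-p_*|,\,|q-q_*|\}\le\frac{3^mr_1^{-N}}{r_1-1}
  \le\frac{2m}\eta\,3^me^{-4m}\le e^{-m},
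\]
once $N$ is large. For large $N$ it follows that $p$ and $q$ are bounded by $2$,
that $|q(1)|\ge1/2$, and that
$\sum_{n\ge1}|\widehat p(n)|^2\ge\eta-e^{-2m}\ge\eta/2$. Finally, both
$\dist(\overline p\,\Gamma,\HH_\infty)$ and $\|q\Gamma\|_\infty$ are at most
$e^{-m/2}+e^{-m}$. For large $N$ this does not exceed $e^{-\kappa\sqrt N}$ with
$\kappa=\sqrt\eta/10$.
\end{proof}

\begin{proof}[ of Lemma \ref{l:glue}]
Put
\[
  \psi=\frac12+\sum_{k\ge1}\Re V_k,\qquad\ell=\sqrt{1/\psi-1},\qquad
  f=\prod_{k\ge1}|\gamma_k|^2 .
\]
The function $\psi$ is continuous with values in $[1/4,3/4]$, so $\ell$ is
continuous and $w\le4$. We have $f\le1$ and
$\int\ln f\,du=4\pi\sum_k\ln|\gamma_k(0)|>-\infty$. Thus $f$ is the density of a
nondeterministic sequence. Its outer factor $g$ is bounded by $1$, and so is the
outer function $g/\gamma_k$ for every $k$. In particular,
\[
  \dist(\overline{V_k}g,\HH_\infty)\le\dist(\overline{V_k}\gamma_k,\HH_\infty).
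\]

By \eqref{Delta} and (H3), $\Delta(t)\le4\|P_t(\psi g)\|^2$. For $t\ge0$ the
projection $P_t$ annihilates $g$, all the functions $V_kg$, and those
$\overline{V_k}g$ for which $d_k\le t$. If $d_k>t$, then
$\rho_1(d_k-1)\le\rho_1(t)$. Hence
\[
  \|P_t(\psi g)\|\le\frac12\sum_{k:\,d_k>t}\sqrt{2\pi}\,
  \dist(\overline{V_k}g,\HH_\infty)\le\frac{\sqrt{2\pi}}{16}\sqrt{\rho_1(t)},
\]
and $\Delta(t)\le\rho_1(t)$.

If $n\ge1$ and $z^n$ occurs in $V_k$, then $\widehat\psi(n)=\widehat{V_k}(n)/2$.
This gives the lower bound for $R(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DM} Davis, B.M., McCarthy, J.E. Multipliers of de Branges spaces.
Michigan Math. J. 38 (1991), 225--240.

\bibitem{DMcK} Dym, H., McKean, H.P. Gaussian Processes, Function Theory, and
the Inverse Spectral Problem. Academic Press, 1976.

\bibitem{IKL} Ibragimov, I., Kabluchko, Z., Lifshits, M. Some extensions of
linear approximation and prediction problems for stationary processes.
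{\tt arXiv:1610.04985} (2016).

\bibitem{KL} Kabluchko, Z., Lifshits, M.A. Adaptive energy-saving approximation
for stationary processes. Izv. Math. 83:5 (2019), 932--956;
{\tt arXiv:1708.01999}.

\bibitem{Mal} Malman, B. Shift operators, Cauchy integrals and approximations.
{\tt arXiv:2308.06495} (2023).

\bibitem{MS} Malman, B., Seco, D. Universal multipliers for sub-Hardy Hilbert
spaces. {\tt arXiv:2410.13438} (2024).

\bibitem{McC} McCarthy, J.E. Common range of co-analytic Toeplitz operators.
J. Amer. Math. Soc. 3 (1990), 793--799.

\bibitem{Nik} Nikolski, N.K. Operators, Functions, and Systems: An Easy Reading.
Vol. 1. Amer. Math. Soc., 2002.

\bibitem{Rod} Rodino, L. Linear Partial Differential Operators in Gevrey Spaces.
World Scientific, 1993.

\bibitem{Roz} Rozanov, Yu.A. Stationary Random Processes. Holden--Day, 1967.

\bibitem{VWCS} Venkat, K., Weissman, T., Carmon, Y., Shamai, S. Information,
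estimation, and lookahead in the Gaussian channel. {\tt arXiv:1302.2167} (2013).

\bibitem{W} Wiener, N. Extrapolation, Interpolation, and Smoothing of Stationary
Time Series. Technology Press of MIT, 1949.

\bibitem{Y} Yanagihara, N. Multipliers and linear functionals for the class
$N^+$. Trans. Amer. Math. Soc. 180 (1973), 449--461.

\end{thebibliography}
\end{document}
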